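\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainA}{Theorem \ref{t:main}}
\newtheorem*{mainB}{Theorem \ref{t:sigma}}
\newtheorem*{regA}{Theorem \ref{t:reg}}
\newtheorem*{regB}{Theorem \ref{t:ex}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
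\newcommand{\iD}{\mathcal{D}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iO}{\mathcal{O}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\iX}{\mathcal{X}}
\newcommand{\Fn}{(\mathrm{F}_n)}
\newcommand{\Cn}{(\mathrm{C}_n)}

\begin{document}

\title{Finite fibers and metrics of finite Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1943 Eilenberg and Harrold asked for a topological description of the spaces that can be metrized so that their $n$-dimensional Hausdorff measure is finite. They found one for continua and $n=1$. We give such a description for all compact metrizable spaces and all $n$.

A compact metrizable space $K$ has a compatible metric with $\iH^n(K)<\infty$ if and only if the maps whose generic fiber is finite are dense in $C(K,\RR^n)$. Equivalently, every map from a closed subset of $K$ to the sphere $\Sp^{n-1}$ extends to a map from $K$ to the ball with uncountably many finite fibers over the open ball. Such a space embeds in $\RR^{2n+1}$ with finite measure. Countable fibers characterize $\sigma$-finite measure in the same way, which appears to be new even for $n=1$.

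We also show that the direct analogue of the one-dimensional criterion, total regularity, is correct for $n\geq 3$ and false for $n=2$. As applications, compact homology manifolds of dimension $n\geq 3$ carry metrics of finite volume, and the product of the Sierpi\'nski triangle with an interval carries a metric of finite area.
\end{abstract}

\maketitle

\section{Introduction}

The interplay between topological dimension $\dim_T$ and Hausdorff measure goes back to the 1930s. Szpilrajn \cite{Sz} proved that a compact metrizable space $K$ satisfies $\dim_T K\leq n$ if and only if $\iH^{n+1}(K)=0$ for some compatible metric. The metric can even be chosen so that the Hausdorff dimension equals $\dim_T K$, see \cite[Chapter~VII]{HW}. The measure at the critical exponent is more delicate. It is finite for polyhedra, but the product of an interval and a Cantor set has non-$\sigma$-finite length in every metric. We consider the following problem, see \cite{EH} and the account in \cite{ST}.

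\begin{problem}[Eilenberg--Harrold] \label{p:EH}
Characterize topologically the compact metrizable spaces that admit a compatible metric of finite $n$-dimensional Hausdorff measure.
\end{problem}

Throughout the paper $n$ is a positive integer, maps are continuous, and $\BB^n$ is the closed unit ball of $\RR^n$, with boundary $\Sp^{n-1}$. The empty set counts as finite.

\subsection{Spaces of finite length}
We begin with what is known. Partitions are defined in Section~\ref{s:pre}.

\begin{definition}
A compact metrizable space $K$ is \emph{totally $n$-regular} if for every countable set $D\subset K$ and any $n$ pairs $(A_i,B_i)$ of disjoint closed sets there are partitions $P_i$ between $A_i$ and $B_i$ such that $P_1\cap\dots\cap P_n$ is finite and disjoint from $D$.
\end{definition}

For continua and $n=1$ this is the usual notion of a totally regular curve. The next theorem is from \cite{EH}; for this formulation see \cite{BNT}.

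\begin{theorem}[Eilenberg--Harrold] \label{t:EH}
A continuum admits a compatible metric of finite $\iH^1$ measure if and only if it is totally $1$-regular.
\end{theorem}

Buskirk, Nikiel, and Tymchatyn \cite{BNT} described these continua as inverse limits of graphs with monotone bonding maps. Fremlin \cite{Fr1,Fr2} developed the theory further and obtained embeddings of finite length into $\RR^3$. Mauldin \cite{M} took up the corresponding problem for $\sigma$-finite length. Answering one of his questions, Stasyuk and Tymchatyn \cite{ST} proved that a separable metric space which is a countable union of closed sets, each admitting finite length, admits $\sigma$-finite length. To our knowledge no characterization has been found for $\sigma$-finite length, and none of either kind for $n\geq 2$.

\subsection{The Main Theorem}
We solve Problem~\ref{p:EH} in terms of fibers of maps.

\begin{mainA}[Main Theorem, short form]
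For a compact metrizable space $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\iH^n(K)<\infty$ for some compatible metric;
\item $K$ is homeomorphic to a subset of $\RR^{2n+1}$ of finite $\iH^n$ measure;
\item the maps $f$ such that $f^{-1}(y)$ is finite for a generic $y\in\RR^n$ are dense in $C(K,\RR^n)$;
\item every map from a closed subset of $K$ to $\Sp^{n-1}$ extends to a map $g\colon K\to\BB^n$ such that $g^{-1}(y)$ is finite for uncountably many $y\in\inter\BB^n$.
\end{enumerate}
\end{mainA}

Condition (d) concerns one extension problem at a time. It asks for no compatibility between different extensions and for no bound on the size of the fibers. The same proof settles the $\sigma$-finite problem.

\begin{mainB}[short form]
A compact metrizable space $K$ has a compatible metric of $\sigma$-finite $\iH^n$ measure if and only if the maps $f$ such that $f^{-1}(y)$ is countable for a generic $y\in\RR^n$ are dense in $C(K,\RR^n)$.
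\end{mainB}

\subsection{Totally regular spaces}
In Section~\ref{s:reg} we determine the dimensions in which Theorem~\ref{t:EH} generalizes word for word.

\begin{regA}
Let $n\geq 3$. A compact metrizable space admits a compatible metric of finite $\iH^n$ measure if and only if it is totally $n$-regular.
\end{regA}

\begin{regB}
There is a totally $2$-regular continuum that admits no compatible metric of finite $\iH^2$ measure.
\end{regB}

Section~\ref{s:app} contains two applications. Compact homology manifolds of dimension $n\geq 3$ have metrics of finite $\iH^n$ measure. The product of a regular curve and an interval has a metric of finite area, even when the curve has no metric of finite length.

\subsection{The method}
Our approach is related to Balka's study of fibers of generic maps \cite{Ba}. He proved that if $\dim_T K\geq n$, then for a generic $f\in C(K,\RR^n)$ the largest topological, Hausdorff, or packing dimension of a fiber is the least possible dimension of $K\setminus F$, where $F$ is $\sigma$-compact and $\dim_T F<n$. Two ideas from his proof have counterparts here. The first, which we use in Lemma~\ref{l:dim}, is that a fiber is an intersection of $n$ partitions; he deduces that maps with many small fibers split $K$ into a part of dimension less than $n$ and a small remainder. The second is an iteration in which finitely many small disjoint subsets of $K$ are each mapped onto a whole ball of the target. Balka uses it to place large Cantor sets in fibers.

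We run a similar iteration in order to bound a measure from above. The small sets are chosen around the points of finite fibers and are mapped onto whole simplices. Everything else is sent close to a polyhedron of dimension $n-1$. In the limit $K$ splits into a null set, which has dimension less than $n$, and a remainder that lies in countably many Cantor sets. The main new point is that a step of the iteration can make all fibers small while adding arbitrarily little volume. Generic maps cannot be used here: by \cite{Ba} they have uncountable fibers over a non-empty open set whenever $\dim_T K\geq n$.

The other tools are classical. The necessity of our conditions comes from Eilenberg's inequality, as it does for $n=1$. Pushing into skeleta and general position are the tools of the theorems of Alexandroff and Szpilrajn. The example in Theorem~\ref{t:ex} uses cells attached along commutators, a device familiar from Freedman, Krushkal, and Teichner~\cite{FKT}.

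\subsection{An open question}
We have not settled the following extension of the theorem of Stasyuk and Tymchatyn.

\begin{question}
Let a compact metrizable space be a countable union of closed sets, each of which admits a metric of $\sigma$-finite $\iH^n$ measure. Does the whole space admit such a metric?
\end{question}

\section{Preliminaries} \label{s:pre}

From now on $K$ is a non-empty compact metrizable space with a compatible metric $d$. The space $C(K,\RR^n)$ carries the maximum norm. A property holds for a \emph{generic} point if it holds outside a meager set. We write $B(A,r)$ for the closed $r$-neighborhood of $A$, and
\[ \iH^n_\delta(A)=\inf\Big\{\sum_i(\diam A_i)^n: A\subset\bigcup_i A_i,\ \diam A_i\leq\delta\Big\},\qquad \iH^n(A)=\lim_{\delta\to0+}\iH^n_\delta(A). \]
A closed set $P$ is a \emph{partition} between $A$ and $B$ if its complement is the union of two disjoint open sets, one containing $A$ and the other containing $B$.

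Simplices are closed, and $\inter\sigma$ and $\partial\sigma$ denote the relative interior and boundary of a simplex $\sigma$. All complexes are finite simplicial complexes. We identify a complex $\Sigma$ with its underlying space and write $\Sigma^{(k)}$ for its $k$-skeleton. The \emph{carrier} of a point is the smallest simplex containing it. A map $u\colon K\to\Sigma$ is \emph{$\eps$-fine} if the preimage of the open star of each vertex has diameter less than $\eps$. If $u$ is $\eps$-fine and $u'(x)$ always lies in the carrier of $u(x)$, then $u'$ is $\eps$-fine as well.

The next theorem collects results from \cite[Sections~1.7, 1.9, and~1.10]{E}.

\begin{theorem} \label{t:dim}
For a compact metric space $Z$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\dim_T Z\leq n$;
\item any $n+1$ pairs of disjoint closed sets have partitions with empty intersection;
\item for all $k\geq n$, every map from a closed subset of $Z$ to $\Sp^k$ extends over $Z$;
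\item for all $\eps>0$ there is an $\eps$-fine map from $Z$ to a complex of dimension at most $n$.
\end{enumerate}
\end{theorem}

A countable compact set $X\subset K$ is at most zero-dimensional. Hence it can be covered by finitely many arbitrarily small open sets with disjoint closures, and any two disjoint closed sets have a partition missing $X$, see \cite[Section~1.2]{E}.

\begin{lemma} \label{l:push}
Let $Z$ be a compact metric space with $\dim_T Z\leq n$.
\begin{enumerate}[(i)]
\item For every map $u$ from $Z$ to a complex $\Sigma$ there is a map $u'\colon Z\to\Sigma^{(n)}$ such that $u'(x)$ lies in the carrier of $u(x)$ for all $x$. In addition, $u'=u$ on $u^{-1}(\Sigma^{(n)})$.
\item Let $u$ map $Z$ to a manifold without boundary of dimension greater than $n$. If $F\subset Z$ is closed and $p\notin u(F)$, then some map agrees with $u$ on $F$ and omits $p$.
\end{enumerate}
\end{lemma}

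\begin{proof}
Let $\sigma$ be a closed cell of dimension greater than $n$. By Theorem~\ref{t:dim}~(iii), the restriction of $u$ to $u^{-1}(\partial\sigma)$ extends to a map $u^{-1}(\sigma)\to\partial\sigma$. For (i) apply this to the simplices of $\Sigma$ in order of decreasing dimension. For (ii) apply it to a small ball around $p$.
\end{proof}

For Borsuk's homotopy extension theorem see \cite[Chapter~VI]{HW} or \cite[Chapter~IV]{Bo}.

\begin{theorem}[Borsuk] \label{t:Borsuk}
Let $F$ be a closed subset of a metric space $Z$, and let two maps from $F$ to a compact polyhedron be homotopic. If one of them extends over $Z$, then so does the other.
\end{theorem}

The following is a case of Eilenberg's inequality \cite[2.10.25]{F}.

\begin{theorem}[Eilenberg] \label{t:Eil}
If $f\colon K\to\RR^n$ is Lipschitz, $A\subset K$, and $\iH^n(A)<\infty$, then $A\cap f^{-1}(y)$ is finite for Lebesgue almost every $y\in\RR^n$.
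\end{theorem}

We also need three facts from descriptive set theory. An uncountable Borel subset of a Polish space contains a Cantor set. A Borel map between Polish spaces is continuous on a dense $G_\delta$ set. A Borel subset of a product of Polish spaces with countable sections is a countable union of Borel graphs (the Lusin--Novikov theorem). See \cite[13.6, 8.38, and~18.10]{Ke}.

\begin{lemma} \label{l:LN}
Let $Z$ be a compact metric space, let $g\colon Z\to\RR^n$ be a map, and let $U\subset\RR^n$ be open.
\begin{enumerate}[(i)]
\item If $g$ has countable fibers over some Cantor set in $U$, then there is a Cantor set $T\subset U$ such that $g^{-1}(T)$ is the union of a countable family of compact sets on each of which $g$ is injective.
\item If $g^{-1}(y)$ is finite for uncountably many $y\in U$, then the same holds with a finite family.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{y\in U:\#g^{-1}(y)\leq M\}$ are $G_\delta$. In case (ii) one of them is uncountable, so it contains a Cantor set $T_0$. In case (i) let $T_0$ be the given Cantor set. If some fiber over $T_0$ is empty, then so are all nearby fibers, and the empty family works.

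Otherwise the Lusin--Novikov theorem gives Borel maps $s_i\colon T_0\to Z$ such that $g^{-1}(y)=\{s_i(y):i\geq1\}$. In case (ii) we need only $M$ of them, as we may list the distinct values in order of first appearance. All the $s_i$ are continuous on a dense $G_\delta$ subset of $T_0$. Let $T$ be a Cantor set in this subset. The sets $s_i(T)$ form the required family.
\end{proof}

\section{Two extension properties} \label{s:basic}

\begin{definition}
We say that $K$ has property $\Fn$ if every map from a closed subset of $K$ to $\Sp^{n-1}$ extends to a map $g\colon K\to\BB^n$ such that $g^{-1}(y)$ is finite for uncountably many $y\in\inter\BB^n$. We say that $K$ has property $\Cn$ if the extension can always be chosen to have countable fibers over some Cantor set in $\inter\BB^n$.
\end{definition}

The ball may be replaced by a cube or a simplex. By Lemma~\ref{l:LN}, the uncountable set in $\Fn$ may be taken to be a Cantor set. In particular, $\Fn$ implies $\Cn$.

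\begin{lemma} \label{l:dim}
Property $\Fn$ implies total $n$-regularity. If $K$ has property $\Cn$ or is totally $n$-regular, then $\dim_T K\leq n$.
\end{lemma}

\begin{proof}
Let $(A_i,B_i)$, $1\leq i\leq n$, be pairs of disjoint closed sets. Choose maps $\varphi_i\colon K\to[-1,1]$ equal to $-1$ on $A_i$ and to $1$ on $B_i$. Then $\varphi=(\varphi_1,\dots,\varphi_n)$ sends $F=\bigcup_i(A_i\cup B_i)$ into the boundary of the cube $[-1,1]^n$. Let $g$ be an extension of $\varphi|_F$, and let $y$ be an interior point of the cube. The sets $P_i=g_i^{-1}(y_i)$ are partitions between $A_i$ and $B_i$, and their intersection is $g^{-1}(y)$.

Under $\Fn$ this fiber can be chosen finite and disjoint from a given countable set. Under $\Cn$ or total $n$-regularity the intersection of the $n$ partitions can be chosen countable. One more pair of closed sets then has a partition missing it, and Theorem~\ref{t:dim} applies.
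\end{proof}

For a simplex $\Delta$ and a point $t\in\inter\Delta$, let $\Delta^*$ be the image of $\Delta$ under a homothety with center $t$ and ratio in $(0,1)$. The \emph{expansion} of $\Delta^*$ is the map $\Delta\to\Delta$ that equals the inverse homothety on $\Delta^*$ and the radial projection from $t$ to $\partial\Delta$ elsewhere. It fixes $\partial\Delta$ pointwise, and the preimage of $\inter\Delta$ is $\inter\Delta^*$.

The next lemma is a higher dimensional form of the Cantor function. It turns a Cantor set of good values into a co-meager one.

\begin{lemma} \label{l:stair}
Let $\sigma$ be an $n$-simplex and let $T\subset\inter\sigma$ be a Cantor set. There is a map $r\colon\sigma\to\sigma$ fixing $\partial\sigma$ pointwise such that, for a generic $y\in\sigma$, the set $r^{-1}(y)$ lies in $T$ and has at most one point.
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the $j$th barycentric subdivision of $\sigma$. Starting from the identity $r_0$, we define maps $r_j\colon\sigma\to\sigma$ with the following property: for each $n$-simplex $\rho$ of $\Sigma_j$, the open set $V_\rho=r_j^{-1}(\inter\rho)$ meets $T$ and is mapped homeomorphically onto $\inter\rho$.

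Suppose that $r_j$ is given, and let $\rho_1,\dots,\rho_k$ be the $n$-simplices of $\Sigma_{j+1}$ in $\rho$. The set $r_j(T\cap V_\rho)$ is infinite. Hence some homeomorphism of $\rho$ fixing $\partial\rho$ takes $k$ of its points to the barycenters of the $\rho_i$. Follow this homeomorphism by the expansions of small copies $\rho_i^*$ centered at the barycenters. Doing so for every $\rho$ defines a map $c_j\colon\sigma\to\sigma$ that fixes $\Sigma_j^{(n-1)}$ and sends each simplex of $\Sigma_j$ into itself. Put $r_{j+1}=c_j\circ r_j$. The required property persists, and by taking the copies small we ensure that $\diam V_{\rho_i}<2^{-j}$.

The maps $r_j$ converge uniformly to a map $r$, and $r(x)$ lies in every simplex of $\Sigma_j$ that contains $r_j(x)$. A generic $y$ lies, for every $j$, in the interior of an $n$-simplex $\rho(j)$ of $\Sigma_j$. Then $r^{-1}(y)\subset\bigcap_j V_{\rho(j)}$. The sets $V_{\rho(j)}$ meet $T$ and their diameters tend to zero, so the lemma follows.
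\end{proof}

\begin{definition}
Let $g$ be a map on a compact space, and let $\sigma$ be an $n$-simplex in its target. A \emph{sheet system} for $g$ over $\sigma$ is a countable family $\iG$ of compact sets such that $\bigcup\iG$ is compact and, for a generic $y\in\sigma$, the fiber $g^{-1}(y)$ lies in $\bigcup\iG$ and meets each member of $\iG$ in at most one point.
\end{definition}

\begin{lemma} \label{l:sheet}
Suppose that $K$ has property $\Cn$. Let $Z\subset K$ be compact, and let $u$ map $Z$ to a complex $\Sigma$ of dimension at most $n$. Then there is a map $g\colon Z\to\Sigma$ such that $g(x)$ lies in the carrier of $u(x)$ for all $x$, $g=u$ on $u^{-1}(\Sigma^{(n-1)})$, and $g$ has a sheet system over every $n$-simplex. If $K$ has property $\Fn$, then the sheet systems can be chosen finite.
\end{lemma}

\begin{proof}
We treat each $n$-simplex $\sigma$ separately. Extend the restriction of $u$ to $u^{-1}(\partial\sigma)$ as in $\Cn$ or $\Fn$, and restrict the extension to a map $g_0\colon u^{-1}(\sigma)\to\sigma$. Lemma~\ref{l:LN} gives a Cantor set $T\subset\inter\sigma$ and a countable, respectively finite, family $\iG$ of compact sets with union $g_0^{-1}(T)$, on each of which $g_0$ is injective. Put $g=r\circ g_0$ on $u^{-1}(\sigma)$, where $r$ comes from Lemma~\ref{l:stair}. For a generic $y\in\sigma$ the fiber $g^{-1}(y)$ is empty or is a fiber of $g_0$ over a point of $T$. Thus $\iG$ is a sheet system.
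\end{proof}

\section{The Main Theorem} \label{s:main}

Here are the full statements of the two characterizations.

\begin{theorem}[Main Theorem] \label{t:main}
For a compact metrizable space $K$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\iH^n(K)$ is finite for some compatible metric;
\item the embeddings $f$ with $f(K)$ of finite $\iH^n$ measure are dense in $C(K,\RR^{2n+1})$;
\item the maps $f$ such that $f^{-1}(y)$ is finite for a generic $y\in\RR^n$ are dense in $C(K,\RR^n)$;
\item $K$ has property $\Fn$;
\item for every $\eps>0$ there is an $\eps$-fine map from $K$ to a complex of dimension at most $n$ that has finite fibers over some Cantor set in the interior of each $n$-simplex.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{t:sigma}
Theorem~\ref{t:main} remains true if ``finite'' is replaced by ``$\sigma$-finite'' in (i) and (ii) and by ``countable'' in (iii) and (v), and $\Fn$ is replaced by $\Cn$ in (iv).
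\end{theorem}

We prove the two theorems together. The substantial implication is (iv)$\Rightarrow$(ii), and we dispose of the others first.

\subsection{The easier implications}
In this subsection ``small'' means finite for Theorem~\ref{t:main} and countable for Theorem~\ref{t:sigma}.

\begin{proof}[Proof of all implications except \textup{(iv)$\Rightarrow$(ii)}]
It is clear that (ii) implies (i).

We show that each of (i) and (iii) implies (iv). Let $F\subset K$ be closed, and extend a given map $F\to\Sp^{n-1}$ to a map $\varphi\colon K\to\BB^n$. There is an $f\in C(K,\RR^n)$ with $\|f-\varphi\|<1/4$ that has small fibers over a Cantor set $T\subset\{y:|y|<1/4\}$. Under (iii) this is immediate. Under (i) it follows from the density of Lipschitz maps and Theorem~\ref{t:Eil}. Choose $\chi\colon K\to[0,1]$ equal to $1$ on $F$ and to $0$ where $|\varphi|\leq1/2$, and put $g_0=\chi\varphi+(1-\chi)f$. If $|g_0(x)|<1/4$, then $|\varphi(x)|<1/2$, so $g_0(x)=f(x)$. Composing $g_0$ with the radial retraction onto $\BB^n$ gives an extension with small fibers over $T$.

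Assume (iv). By Lemma~\ref{l:dim} there is an $\eps$-fine map from $K$ to a complex of dimension at most $n$. Applying Lemma~\ref{l:sheet} to it yields (v).

Assume (v), and let $f\in C(K,\RR^n)$ and $\eta>0$. Choose $\eps$ so that $f$ oscillates by less than $\eta$ on sets of diameter less than $\eps$, and take $u\colon K\to\Sigma$ as in (v). After composing $u$ with the maps of Lemma~\ref{l:stair}, we may assume that its generic fiber over each $n$-simplex is small. For each vertex $v$ whose open star has non-empty preimage, choose $e(v)\in\RR^n$ within $\eta$ of a value of $f$ on that preimage. Choose the remaining $e(v)$ arbitrarily, keep all these points in general position, and extend $e$ linearly. Then $\|e\circ u-f\|\leq2\eta$. The map $e$ is injective on each $n$-simplex, and $e(\Sigma^{(n-1)})$ is nowhere dense. So the generic fiber of $e\circ u$ is small, and (iii) holds.
\end{proof}

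\subsection{The embedding}
Put $m=2n+1$, and assume throughout this subsection that $K$ has property $\Cn$. By Lemma~\ref{l:dim} we have $\dim_T K\leq n$. The embedding will be a limit of maps of the following kind.

\begin{definition}
A \emph{model} consists of
\begin{itemize}
\item a compact polyhedron $S\subset\RR^m$ of dimension at most $n-1$,
\item a finite family $\iC$ of $n$-simplices in $\RR^m$, called \emph{cells}, whose boundaries lie in $S$ and whose interiors are disjoint from $S$ and from each other,
\item a map $f\colon K\to S\cup\bigcup\iC$,
\item a sheet system $\iG_\sigma$ for $f$ over each $\sigma\in\iC$.
\end{itemize}
We denote the model by $(S,\iC,f)$ and put $O_\sigma=f^{-1}(\inter\sigma)$. These sets are open and pairwise disjoint.
\end{definition}

The inductive step is the next lemma.

\begin{lemma} \label{l:step}
Let $(S,\iC,f)$ be a model, let $\eps>0$, and let $\iF_\sigma\subset\iG_\sigma$ be finite for each $\sigma\in\iC$. Then there is a model $(S',\iC',f')$ in which each cell is either \emph{new} or a \emph{child} of exactly one cell of $\iC$, such that the following hold.
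\begin{enumerate}[(a)]
\item $\|f'-f\|<\eps$, and all fibers of $f'$ have diameter less than $\eps$.
\item If $\tau$ is a child of $\sigma$, then $\iG_\tau=\iG_\sigma$, $O_\tau\subset O_\sigma$, $\diam O_\tau<\eps$, and $O_\tau$ meets $\bigcup\iG_\sigma$.
\item If $\sigma\in\iC$ and $\Gamma\in\iF_\sigma$, then the children $\tau$ of $\sigma$ with $O_\tau\cap\Gamma\neq\emptyset$ have total $\iH^n$ measure at most $\iH^n(\sigma)$.
\item $\sum_{\rho\text{ new}}\iH^n(\rho)<\eps$. If $K$ has property $\Fn$, then moreover the new cells have finite sheet systems and $\sum_{\rho\text{ new}}\#\iG_\rho\cdot\iH^n(\rho)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: expanding neighborhoods of good fibers.}
Triangulate every cell with mesh less than $\eps/3$, and call the resulting $n$-simplices \emph{pieces}. Let $S_1$ be the union of $S$ and the boundaries of all pieces. For a piece $\Delta$ of a cell $\sigma$, choose $t_\Delta\in\inter\Delta$ so that $f^{-1}(t_\Delta)$ lies in $\bigcup\iG_\sigma$ and meets each member of $\iG_\sigma$ at most once.

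These finitely many fibers are countable, compact, and pairwise disjoint. So each $f^{-1}(t_\Delta)$ has a finite cover $\iO_\Delta$ by open sets of diameter less than $\eps$, all meeting the fiber, such that the members of $\iO=\bigcup_\Delta\iO_\Delta$ have pairwise disjoint closures. For $\Gamma\in\iF_\sigma$, the set $\Gamma\cap f^{-1}(t_\Delta)$ meets at most one of these closures. By compactness, a sufficiently small copy $\Delta^*$ centered at $t_\Delta$ satisfies $f^{-1}(\Delta^*)\subset\bigcup\iO_\Delta$, and
\begin{equation} \label{eq:one}
\Gamma\cap f^{-1}(\Delta^*)\text{ meets at most one member of }\iO_\Delta\text{ for each }\Gamma\in\iF_\sigma.
\end{equation}
Replace each $O\in\iO_\Delta$ by $O\cap f^{-1}(\inter\Delta^*)$.

Let $b$ be the identity on $S_1$ and the expansion of $\Delta^*$ on each piece $\Delta$. Put $f_1=b\circ f$ and $Z=K\setminus\bigcup\iO$. Then $\|f_1-f\|<\eps/3$, and
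\[ f_1^{-1}(\inter\Delta)=\bigcup\iO_\Delta,\qquad f_1(Z)\subset S_1,\qquad f_1(\partial O)\subset\partial\Delta\quad(O\in\iO_\Delta). \]

\emph{Step 2: adding coordinates.}
Collapse each set $\cl O$, $O\in\iO$, to a point. The quotient is compact and metrizable, so it embeds in the Hilbert cube. Taking sufficiently many coordinates, we obtain a map $w\colon K\to[0,1]^N$ whose fibers have diameter less than $\eps$ and which is constant on each $\cl O$, with pairwise distinct values $w_O$. Choose $\gamma>0$ so that $|w(x)-w(x')|<\gamma$ implies $d(x,x')<\eps$.

\emph{Step 3: pushing into a skeleton.}
Let $\Sigma$ be a triangulation of $S_1\times[0,1]^N$ with mesh less than $\min\{\gamma/2,\eps/3\}$ in which each $\partial\Delta\times\{w_O\}$, $O\in\iO_\Delta$, is a subcomplex. The map $(f_1,w)$ sends $Z$ to $\Sigma$ and each $\partial O$ to $\Sigma^{(n-1)}$. Apply Lemma~\ref{l:push}~(i) and then Lemma~\ref{l:sheet} to its restriction to $Z$. We obtain a map $h\colon Z\to\Sigma^{(n)}$ such that $h(x)$ lies in the carrier of $(f_1,w)(x)$, $h=(f_1,w)$ on each $\partial O$, and $h$ has a sheet system over each $n$-simplex of $\Sigma$. These systems are finite under $\Fn$.

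Put $h=(f_1,w_O)$ on each $O\in\iO$. Then $h$ maps $K$ continuously into the polyhedron
\[ Q=\Sigma^{(n)}\cup\bigcup_\Delta\bigcup_{O\in\iO_\Delta}\Delta\times\{w_O\}\subset\RR^m\times\RR^N, \]
which has dimension at most $n$. The sets $\inter\Delta\times\{w_O\}$ are disjoint from $\Sigma$ and from each other, and the $h$-preimage of $\inter\Delta\times\{w_O\}$ is $O$. If $h(x)=h(x')$, then $|w(x)-w(x')|<\gamma$. So the fibers of $h$ have diameter less than $\eps$.

\emph{Step 4: returning to $\RR^m$.}
For a linear map $L\colon\RR^N\to\RR^m$ let $\pi_L(p,z)=p+Lz$. We claim that $\pi_L$ is injective on $Q$ for almost every $L$. Distinct points $(p,z)$ and $(p',z')$ with $z=z'$ have distinct images. Suppose that $z_k\neq z'_k$, and fix all columns of $L$ but the $k$th. The equation $L(z-z')=p'-p$ then determines the $k$th column as a locally Lipschitz function of the two points. Since $Q\times Q$ is a polyhedron of dimension less than $m$, these columns form a null set. Fubini's theorem gives the claim.

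For such an $L$ put $f'=\pi_L\circ h$ and $S'=\pi_L(\Sigma^{(n-1)})$. The new cells are the images of the $n$-simplices of $\Sigma$, with the sheet systems of Step~3. The children of $\sigma$ are the translates $\Delta+Lw_O$, where $\Delta$ is a piece of $\sigma$ and $O\in\iO_\Delta$.

If $L$ is small, then (a) holds. As $L\to0$ the measure of each new cell tends to zero, because $\pi_0(\Sigma)=S_1$ has dimension less than $n$. The sheet systems do not depend on $L$, so (d) also holds for small $L$.

Let $\tau=\Delta+Lw_O$ be a child of $\sigma$. Then $O_\tau=O$, and on this set $f'$ is the composition of $f$ with an affine bijection $\Delta^*\to\tau$. Hence every fiber of $f'$ over $\inter\tau$ is contained in the corresponding fiber of $f$ over $\inter\Delta^*$, and $\iG_\sigma$ is a sheet system for $f'$ over $\tau$. As $O$ meets $f^{-1}(t_\Delta)\subset\bigcup\iG_\sigma$, we get (b). Finally, by \eqref{eq:one} each piece $\Delta$ of $\sigma$ contributes at most one child $\tau$ with $O_\tau\cap\Gamma\neq\emptyset$, and $\iH^n(\tau)=\iH^n(\Delta)$. This gives (c).
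\end{proof}

It remains to iterate the lemma.

\begin{proof}[Proof of \textup{(iv)$\Rightarrow$(ii)} in Theorems~\ref{t:main} and~\ref{t:sigma}]
Let $g\in C(K,\RR^m)$ and $\eta_0>0$. Triangulate a cube containing $g(K)$ with mesh less than $\eta_0$. Lemmas~\ref{l:push}~(i) and~\ref{l:sheet} give a model $(S_0,\iC_0,f_0)$ with $\|f_0-g\|<\eta_0$. Under $\Fn$ we take its sheet systems finite. Fix an enumeration of every infinite sheet system when it first appears.

Let $j\geq1$. We obtain the model $(S_j,\iC_j,f_j)$ from the previous one by Lemma~\ref{l:step} with
\[ \eps=\eps_j=2^{-j}\min\{1,\eta_0,\dots,\eta_{j-1}\}. \]
Here $\iF_\sigma=\iG_\sigma$ if this family is finite, and otherwise $\iF_\sigma$ consists of its first $j$ members. Then we choose $\eta_j>0$ so small that
\begin{equation} \label{eq:inj}
|f_j(x)-f_j(x')|\leq2\eta_j\quad\text{implies}\quad d(x,x')<2^{-j},
\end{equation}
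and that every $\iD\subset\iC_j$ satisfies
\begin{equation} \label{eq:cont}
\iH^n_{1/j}\Big(B\big(S_j\cup\textstyle\bigcup\iD,\eta_j\big)\Big)\leq\sum_{\sigma\in\iD}\iH^n(\sigma)+2^{-j}.
\end{equation}
The first condition can be met by (a) and compactness. The second can be met because $\iH^n(S_j)=0$ and the covers in the definition of $\iH^n_\delta$ can be taken open.

The maps $f_j$ converge uniformly to a map $f$ with $\|f-f_j\|\leq\eta_j$ for all $j\geq0$. Thus $\|f-g\|<2\eta_0$, and $f$ is injective by \eqref{eq:inj}. We estimate the measure of $f(K)$.

Let $R_j$ be the set of points that do not belong to $O_\tau$ for any child $\tau\in\iC_j$. Then $f_j(R_j)$ lies in the union of $S_j$ and the new cells of $\iC_j$. By (d) and \eqref{eq:cont} we have $\iH^n_{1/j}(f(R_j))\leq2^{1-j}$. So $R=\bigcap_k\bigcup_{j\geq k}R_j$ satisfies $\iH^n_{1/k}(f(R))\leq2^{2-k}$ for every $k$, that is,
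\begin{equation} \label{eq:null} \iH^n(f(R))=0. \end{equation}

Call a cell a \emph{root} if it belongs to $\iC_0$ or is new at some stage. Regard a root as a descendant of itself. For a root $\rho\in\iC_k$, let $L_\rho$ be the set of points which, for every $j\geq k$, belong to $O_\tau$ for some descendant $\tau\in\iC_j$ of $\rho$. If $x\notin R$, then from some stage on $x$ lies in the set $O_\tau$ of a child $\tau$. These cells form a line of descent, since the sets $O_\sigma$ of a given stage are disjoint. Therefore
\begin{equation} \label{eq:dec} K=R\cup\bigcup_{\rho\text{ root}}L_\rho. \end{equation}
By (b), a point of $L_\rho$ is within $2^{-j}$ of the compact set $\bigcup\iG_\rho$ for all $j>k$. Hence $L_\rho\subset\bigcup\iG_\rho$.

Fix $\Gamma\in\iG_\rho$. For $j\geq k$ let $v_j$ be the total measure of the descendants $\tau\in\iC_j$ of $\rho$ with $O_\tau\cap\Gamma\neq\emptyset$. By (b) and (c) we have $v_{j+1}\leq v_j$ for all large $j$, and for all $j\geq k$ if $\iG_\rho$ is finite. By \eqref{eq:cont},
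\[ \iH^n_{1/j}(f(L_\rho\cap\Gamma))\leq v_j+2^{-j}\qquad(j>k). \]
So $\iH^n(f(L_\rho\cap\Gamma))$ is finite, and it is at most $\iH^n(\rho)$ if $\iG_\rho$ is finite. There are countably many pairs $(\rho,\Gamma)$, so \eqref{eq:null} and \eqref{eq:dec} show that $f(K)$ has $\sigma$-finite measure. Under $\Fn$, they and (d) give
\[ \iH^n(f(K))\leq\sum_{\rho\text{ root}}\#\iG_\rho\cdot\iH^n(\rho)\leq\sum_{\rho\in\iC_0}\#\iG_\rho\cdot\iH^n(\rho)+\sum_{j\geq1}2^{-j}<\infty. \qedhere \]
\end{proof}

\section{Totally regular spaces} \label{s:reg}

We first express total regularity as an extension property.

\begin{lemma} \label{l:regext}
The space $K$ is totally $n$-regular if and only if for every countable $D\subset K$, every closed $F\subset K$, and every map $\varphi\colon F\to\Sp^{n-1}$ there is a finite set $X\subset K\setminus(F\cup D)$ such that $\varphi$ extends to a map $K\setminus X\to\Sp^{n-1}$.
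\end{lemma}

\begin{proof}
Identify $\Sp^{n-1}$ with the boundary of $[-1,1]^n$, and put $\dist(x,\emptyset)=1$. Let $K$ be totally $n$-regular. Choose partitions $P_i$ between $\varphi_i^{-1}(-1)$ and $\varphi_i^{-1}(1)$ whose intersection $X$ is finite and misses $D$. Let $g_i=\pm\dist(\cdot,P_i)$, negative on the side of $\varphi_i^{-1}(-1)$ and positive on the other side. At each point of $F$ some $\varphi_i$ equals $\pm1$, and $g_i$ has the same sign there. Hence $X\cap F=\emptyset$, and the linear homotopy between $\varphi$ and $g|_F$ omits the origin. Since $g$ has no zero outside $X$, radial projection and Theorem~\ref{t:Borsuk} give the extension.

Conversely, given pairs $(A_i,B_i)$, define $F$ and $\varphi$ as in Lemma~\ref{l:dim}, and let $\psi$ extend $\varphi|_F$ over $K\setminus X$. The map $g=\dist(\cdot,X)\psi$, extended by zero on $X$, is continuous. The partitions $g_i^{-1}(0)$ have intersection $X$.
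\end{proof}

\subsection{Dimensions greater than two}

\begin{theorem} \label{t:reg}
Let $n\geq3$. A compact metrizable space admits a compatible metric of finite $\iH^n$ measure if and only if it is totally $n$-regular.
\end{theorem}

Total regularity supplies uncountably many disjoint finite sets, and we must make many of them into fibers of a single map. Fix a countable basis $\iV$ of $K$. A \emph{problem} is a pair $(U,\varphi)$, where $U\subset K$ is open and $\varphi\colon\partial U\to\Sp^{n-1}$ is a map. It is \emph{simple} if $\varphi$ extends over $\cl U\setminus\{x\}$ for uncountably many $x\in U$. By Theorem~\ref{t:Borsuk}, simplicity depends only on the homotopy class of $\varphi$.

\begin{lemma} \label{l:cond}
Let $U\subset K$ be open, and let $\iX$ be a family of pairwise disjoint finite subsets of $U$, with maps $\psi_X\colon\cl U\setminus X\to\Sp^{n-1}$ for $X\in\iX$. Then all but countably many $X\in\iX$ have the following property: if $V\in\iV$, $\cl V\subset U$, and $X\cap\cl V$ is a single point of $V$, then $(V,\psi_X|_{\partial V})$ is simple.
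\end{lemma}

\begin{proof}
The space of maps $\partial V\to\Sp^{n-1}$ is separable, so it has countably many homotopy classes. For such a class $c$, let $\iX(V,c)$ consist of those $X$ for which $X\cap\cl V$ is a single point of $V$ and $\psi_X|_{\partial V}\in c$. If $\iX(V,c)$ is uncountable, then $(V,\chi)$ is simple for all $\chi\in c$. Discard the members of those families $\iX(V,c)$ that are countable.
\end{proof}

In the next lemma the boundary of every ball is identified with $\Sp^{n-1}$ by a translation and a positive dilation.

\begin{lemma} \label{l:split}
Let $n\geq3$ and $\dim_T K\leq n$. Let $(U,\varphi)$ be simple, let $\delta>0$, and let $B_0,B_1$ be disjoint closed balls in the interior of a closed ball $B\subset\RR^n$. Then there are simple problems $(V_0,\varphi_0)$ and $(V_1,\varphi_1)$ such that the sets $\cl V_i\subset U$ are disjoint and have diameter less than $\delta$, and there is a map
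\[ \psi\colon\cl U\setminus(V_0\cup V_1)\to A=B\setminus(\inter B_0\cup\inter B_1) \]
that equals $\varphi\colon\partial U\to\partial B$ on $\partial U$ and $\varphi_i\colon\partial V_i\to\partial B_i$ on $\partial V_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:cond} to singletons. We get distinct points $x_0,x_1\in U$ and extensions $\psi_i\colon\cl U\setminus\{x_i\}\to\Sp^{n-1}$ of $\varphi$ that have the property stated there. Choose neighborhoods $V_i\in\iV$ of $x_i$ of diameter less than $\delta$, with disjoint closures in $U$, so small that $\psi_{1-i}$ is not surjective on $\cl V_i$. Put $\varphi_i=\psi_i|_{\partial V_i}$. The problems $(V_i,\varphi_i)$ are simple.

Let $W=\cl U\setminus(V_0\cup V_1)$ and $W_0=\partial U\cup\partial V_0\cup\partial V_1$, and let $\beta\colon W_0\to A$ be the map that we have to extend. Let $c_i$ be the center of $B_i$, and put $\pi_i(a)=(a-c_i)/|a-c_i|$ for $a\in A$. The maps $\pi_i\circ\beta$ and $\psi_i$ are homotopic on $\partial U$, equal on $\partial V_i$, and both null-homotopic on $\partial V_{1-i}$. By Theorem~\ref{t:Borsuk}, with $\Pi=(\pi_0,\pi_1)$, the map $\Pi\circ\beta$ extends to a map $\Psi\colon W\to\Sp^{n-1}\times\Sp^{n-1}$.

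Let $e=(c_1-c_0)/|c_1-c_0|$. The map $\Pi$ omits the point $(-e,e)$. Since $n<2n-2$, Lemma~\ref{l:push}~(ii) lets us assume that $\Psi$ omits it too. Both $A$ and $A'=(\Sp^{n-1}\times\Sp^{n-1})\setminus\{(-e,e)\}$ are homotopy equivalent to a wedge of two $(n-1)$-spheres, and $\Pi$ takes the classes of $\partial B_0$ and $\partial B_1$ to a basis of $H_{n-1}(A')$. As these spaces are simply connected, $\Pi\colon A\to A'$ has a homotopy inverse $\Lambda$ by Whitehead's theorem. The restriction of $\Lambda\circ\Psi$ to $W_0$ is homotopic to $\beta$, so $\beta$ extends over $W$ by Theorem~\ref{t:Borsuk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Necessity follows from the Main Theorem and Lemma~\ref{l:dim}. Let $K$ be totally $n$-regular, so $\dim_T K\leq n$. By the Main Theorem it suffices to verify $\Fn$. Let $F$ be closed and let $\varphi\colon F\to\Sp^{n-1}$ be a map. If $\varphi$ extends to a map $K\to\Sp^{n-1}$, there is nothing to prove.

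Otherwise Lemma~\ref{l:regext} and transfinite induction give uncountably many pairwise disjoint non-empty finite sets $X\subset K\setminus F$ with extensions $\psi_X\colon K\setminus X\to\Sp^{n-1}$. By Lemma~\ref{l:cond}, one of these sets, say $X=\{x_1,\dots,x_M\}$, has neighborhoods $V^k\ni x_k$ with disjoint closures in $K\setminus F$ such that all the problems $(V^k,\psi_X|_{\partial V^k})$ are simple. Put $g=\psi_X$ on $K\setminus\bigcup_kV^k$.

Fix closed balls $B_s$, indexed by finite binary words $s$, such that $B_\emptyset=\BB^n$, the balls $B_{s0},B_{s1}\subset\inter B_s$ are disjoint, and $\diam B_s\leq2^{1-|s|}$. Let $T=\bigcap_l\bigcup_{|s|=l}B_s$, a Cantor set. Starting from $V^k_\emptyset=V^k$, apply Lemma~\ref{l:split} repeatedly, with $\delta$ tending to zero. This gives open sets $V_s^k$ and maps
\[ \cl V^k_s\setminus(V^k_{s0}\cup V^k_{s1})\to B_s\setminus(\inter B_{s0}\cup\inter B_{s1}) \]
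that agree on the overlaps of their domains. Let $g$ be equal to these maps. Each remaining point is the only point of $\bigcap_lV^k_{s|l}$ for some $k$ and some infinite word $s$. Send it to the only point of $\bigcap_lB_{s|l}$.

Since $g(\cl V_s^k)\subset B_s$, the map $g\colon K\to\BB^n$ is continuous. It extends $\varphi$, and its fibers over $T$ have at most $M$ points.
\end{proof}

\subsection{Dimension two}
Lemma~\ref{l:split} breaks down for $n=2$, because the fundamental group of a twice punctured disc is not abelian. This obstruction can be realized.

\begin{theorem} \label{t:ex}
There is a totally $2$-regular continuum that admits no compatible metric of finite $\iH^2$ measure.
\end{theorem}

\begin{proof}
Let $I=[-1,1]^2$. A \emph{bow tie} is an ordered pair of triangles in $\inter I$ whose intersection is a common vertex. Its \emph{loop} is the commutator $aba^{-1}b^{-1}$ of the two boundary loops, based at that vertex. It \emph{separates} a pair $(x,x')$ if $x$ is interior to the first triangle and $x'$ is interior to the second.

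For $j\geq1$ consider the compact set of pairs $(x,x')\in I\times I$ with
\begin{equation} \label{eq:pairs}
2^{-j-1}\leq|x-x'|\leq2^{-j}\quad\text{and}\quad\dist(x,\partial I)\geq2^{2-j}.
\end{equation}
Each such pair is separated by a bow tie of diameter at most $2^{1-j}$, and separation is an open condition. So a finite family $\iB_j$ of such bow ties separates all these pairs. Attach $j$ discs to $I$ along the loop of each member of $\iB_j$, and call them the \emph{cells of level $j$}. Let $K$ be the union of $I$ and all the cells, metrized so that the diameters of the cells tend to zero.

Explicitly, list the attaching loops with multiplicity, and extend the $k$th one to a map $c_k$ from $\BB^2$ to the convex hull of its bow tie. Let $\iota\colon\BB^2\to\RR^3$ vanish exactly on $\Sp^1$ and be injective elsewhere. The $k$th cell is the image of $(c_k,2^{-k}\iota)$ in the $\ell^2$-sum $\RR^2\oplus\RR^3\oplus\RR^3\oplus\cdots$, where $\iota$ takes values in the $k$th copy of $\RR^3$. Then $K$ is a continuum. The union $K_j$ of $I$ and the cells of level at most $j$ is homeomorphic to a two-dimensional polyhedron.

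\emph{The space $K$ is totally $2$-regular.}
Let $D$, $F$, and $\varphi$ be as in Lemma~\ref{l:regext}. Extend $\varphi$ over a neighborhood of $F$. Choose $j$ so large that this neighborhood contains all cells of level greater than $j$ that meet $F$. Let $F'$ be the union of $F$ and these cells, a closed set.

Take a fine triangulation of $K_j$. Extend $\varphi|_{F'\cap K_j}$ over the simplices that meet $F'$, then over the $1$-skeleton, and then radially over each remaining triangle minus one interior point. Choose these points outside $D$ and outside the countably many loops. They form a finite set $X$, and we have an extension $\psi$ of $\varphi$ over $F'\cup(K_j\setminus X)$.

On the attaching loop of each remaining cell, $\psi$ is a commutator in $\pi_1(\Sp^1)$. So it is null-homotopic, and $\psi$ extends over the cell. Whenever the image of the loop lies in an open half circle, take the extension with values in the shortest arc containing that image. Since the diameters of the cells tend to zero, the resulting map is continuous on $K\setminus X$.

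\emph{The space $K$ does not have property $(\mathrm{F}_2)$.}
Suppose that a map $g\colon K\to I$ fixes $\partial I$ pointwise, and that $F_t=g^{-1}(t)$ is finite for uncountably many $t\in\inter I$. For each such $t$, the local degrees of $g|_I$ at the points of $F_t\cap I$ add up to $1$. Choose $x_t\in F_t\cap\inter I$ with non-zero local degree. There are $M\in\NN$ and $\delta>0$ such that, for uncountably many $t$, we have $\#F_t\leq M$ and the distance from $x_t$ to $\partial I\cup(F_t\setminus\{x_t\})$ exceeds $\delta$. Among these we can find $t\neq t'$ such that $(x_t,x_{t'})$ satisfies \eqref{eq:pairs} for some $j>2M$ with $2^{2-j}<\delta$.

Take a member of $\iB_j$ that separates $(x_t,x_{t'})$, with boundary loops $a$ and $b$. Its triangles contain no other points of $F_t\cup F_{t'}$. Hence the winding numbers of $g\circ a$ around $t$ and $t'$ are $(p,0)$, and those of $g\circ b$ are $(0,q)$, with $pq\neq0$. So these two elements of the free group $\pi_1(I\setminus\{t,t'\})$ do not lie in a cyclic subgroup, and therefore they do not commute. But $j>2M$ cells are attached along $aba^{-1}b^{-1}$, and one of them misses $F_t\cup F_{t'}$. The restriction of $g$ to this cell contracts the commutator, a contradiction.

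By the Main Theorem, $K$ has no compatible metric of finite $\iH^2$ measure.
\end{proof}

\section{Two applications} \label{s:app}

The Sierpi\'nski triangle has only countably many local cut points, so by Theorem~\ref{t:EH} it has no metric of finite length. It does satisfy the hypothesis of the following corollary.

\begin{corollary}
Let $Y$ be a compact metrizable space in which any two disjoint closed sets have a finite partition. Then $Y\times[0,1]$ admits a compatible metric of finite $\iH^2$ measure.
\end{corollary}

\begin{proof}
We have $\dim_T Y\leq1$, so for every $\eps>0$ there is an $\eps$-fine map $u$ from $Y$ to a graph $G$. For each edge, choose a finite partition between the preimages of its endpoints. Using it, redefine $u$ on the preimage of the open edge so that the midpoint has finite preimage.

Divide $[0,1]$ into intervals of length less than $\eps$, and triangulate $G\times[0,1]$ by cutting each resulting rectangle along a diagonal. The interior of every triangle contains a segment lying over the midpoint of an edge, and $u\times\mathrm{id}$ has finite fibers over this segment. As $\eps$ is arbitrary, condition (v) of the Main Theorem holds.
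\end{proof}

The next corollary covers all compact homology manifolds of dimension at least three that are Euclidean neighborhood retracts, including the non-resolvable ones of Bryant, Ferry, Mio, and Weinberger \cite{BFMW}.

\begin{corollary}
Let $n\geq3$, and let $K$ be a compact metrizable cohomology $n$-manifold over $\ZZ$ with $\dim_T K=n$. Then $K$ admits a compatible metric of finite $\iH^n$ measure.
\end{corollary}

\begin{proof}
We use \v{C}ech cohomology with integer coefficients. The space $K$ is locally connected, and $H^n_c(V)\to H^n_c(U)$ is onto whenever $V\subset U$ are non-empty open sets and $U$ is connected \cite[Section~V.16]{Br}. Hopf's extension theorem \cite[Chapter~VIII]{HW} says the following. If $Z$ is compact, $\dim_T Z\leq n$, and $F\subset Z$ is closed, then a map $\varphi\colon F\to\Sp^{n-1}$ extends over $Z$ exactly when the coboundary of the pulled-back generator vanishes in $H^n_c(Z\setminus F)$.

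Let $D$, $F$, and $\varphi$ be as in Lemma~\ref{l:regext}. The obstruction class in $H^n_c(K\setminus F)$ is supported in finitely many components $U_1,\dots,U_M$ of $K\setminus F$. Choose $x_k\in U_k\setminus D$, and choose connected open neighborhoods $V_k^l$ shrinking to $x_k$, with $\cl V_k^1\subset U_k$ and $\cl V_k^{l+1}\subset V_k^l$. The obstruction comes from $H^n_c(\bigcup_kV_k^1)$, so $\varphi$ extends over $K\setminus\bigcup_kV_k^1$. In the same way it extends successively over the sets $\cl V_k^l\setminus V_k^{l+1}$. This gives an extension over $K\setminus\{x_1,\dots,x_M\}$. Thus $K$ is totally $n$-regular, and Theorem~\ref{t:reg} applies.
\end{proof}

\end{document}
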